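\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cl}[1]{\mathbb{#1}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\nsq}{\not\sqsubseteq}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}

\title{Completeness for quantified preferential and counterfactual conditional logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
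\maketitle

\begin{abstract}
The first-order versions of Burgess' preferential logic $\cl{PCL}$, of its extensions, and of Lewis' counterfactual logics are investigated, with constant domains and without the Limit assumption. Strongly complete axiom systems are given for all 28 classes of neighbourhood models obtained by combining normality, total reflexivity, weak centering, centering, uniformity, absoluteness and nesting. Lewis' logics need one new quantifier scheme. The 13 remaining logics are axiomatized by an explicit sequence of schemes, and none of them has an axiomatization by schemes in a bounded number of variables. The sequence collapses to its first level under absoluteness, and is strictly increasing otherwise. Complete axiomatizations follow for first-order conditional logic over partial preference orders, over Lewis' centred similarity orderings and over possibility measures.
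\end{abstract}

\section{Introduction}

The standard semantics of a conditional $A>B$ compares possible worlds by similarity or normality. The comparison is a well-order for Stalnaker and Thomason \cite{ST}, a total preorder for Lewis \cite{Lewis}, and an arbitrary preorder for Burgess \cite{Burgess} and Veltman \cite{Veltman}. The last choice gives the preferential logic $\cl{PCL}$, which contains the system P of non-monotonic reasoning \cite{KLM}. Girlando, Negri and Olivetti \cite{GNO} gave a common neighbourhood semantics to $\cl{PCL}$, its extensions and Lewis' logics, with direct completeness proofs and labelled calculi for propositional preferential logics.

Laws and defaults usually involve quantifiers, and here much less is known. Kocurek, Walsh and Weiss have recently shown that the quantified system of Stalnaker and Thomason is frame incomplete \cite{KWW1}, and that the first-order logic of Stalnaker's frames is not recursively axiomatizable \cite{KWW2}. The second result depends on well-foundedness. The semantics of Lewis and of Burgess assume no such condition, and their valid formulas can be enumerated by translation into classical logic. But the translation does not say which laws relate conditionals to quantifiers. Friedman, Halpern and Koller \cite{FHK} showed in 1996 that the obvious axioms, although complete for the more abstract plausibility structures, miss some principles valid in preferential structures. As far as we know, no complete system has been given for Burgess' semantics or for Lewis' semantics.

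In this paper we give such systems for the whole family, and we determine how complicated they have to be. There are three cases.
\begin{enumerate}[noitemsep]
\item If neighbourhoods are nested, as in Lewis' logics, one new scheme with one quantifier suffices (Theorem~\ref{th:lewis}).
\item If they need not be nested but are absolute, one new scheme with a block of quantifiers of arbitrary length suffices (Theorem~\ref{th:abs}).
\item In the other cases, including $\cl{PCL}$ itself, a sequence of schemes (Q$_n$) with $n$ alternations $\exists\forall$ is complete (Theorems~\ref{th:pcl} and~\ref{th:ext}). For $n\geq2$, (Q$_n$) does not follow from its predecessors (Theorem~\ref{th:strict}).
\end{enumerate}
In cases 2 and 3, no set of schemes in a bounded number of variables is complete (Theorem~\ref{th:var}). Thus a quantified logic of the family is finitely axiomatizable if and only if its models are nested.

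The difference comes from the relation ``every neighbourhood containing an $A$-world contains a $B$-world''. This relation interacts simply with quantifiers, and in nested models the conditional defines it. Without nesting we approximate it by formulas that we call \emph{covering formulas}, and use compactness to make the approximation exact in a suitable canonical model.

Section 2 presents the models and the axiom systems, and Section 3 proves soundness and completeness. Section 4 transfers the results to orderings and possibility measures. Section 5 contains the negative results, and Section 6 compares our results with the literature.

\section{Quantified preferential logics and neighbourhood semantics}

\begin{definition}
The language $\LL$ has countably many variables and countably many predicate letters of each arity. Its formulas are
\[ A::= P(\bar x)\mid x=y\mid\bot\mid A\wedge A\mid A\vee A\mid A\to A\mid A>A\mid\forall xA. \]
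The symbols $\neg,\top,\leftrightarrow,\exists$ are defined as usual. For a set $D$, the language $\LL(D)$ has in addition the elements of $D$ as constants.
\end{definition}

\begin{definition}
A \emph{neighbourhood model} $\langle W,N,D,I\rangle$ consists of non-empty sets $W$ of worlds and $D$ of individuals, a set $N(u)$ of non-empty subsets of $W$ for each $u\in W$, and a relation $I(P,u)\subseteq D^n$ for each $n$-ary $P$ and each $u\in W$. Forcing of sentences of $\LL(D)$ is classical for atoms, identity, connectives and quantifiers. A set of worlds \emph{meets} $A$ if one of its members forces $A$, and \emph{misses} $A$ otherwise. The conditional has the truth condition of \cite{GNO}:
\begin{quote}
$u\Vdash A>B$ iff every $\alpha\in N(u)$ that meets $A$ includes some $\beta\in N(u)$ that meets $A$ and misses $A\wedge\neg B$.
\end{quote}
We put $\ext A=\{u\mid u\Vdash A\}$. A formula is \emph{valid} in a model if it is forced at all worlds for all values of its free variables.
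\end{definition}

\begin{definition}
We consider the following conditions, for all $u\in W$. Each of the first four is taken to include those before it.
\begin{itemize}[noitemsep]
\item \emph{Normality}: $N(u)\neq\emptyset$.
\item \emph{Total reflexivity}: $u\in\bigcup N(u)$.
\item \emph{Weak centering}: $u\in\alpha$ for all $\alpha\in N(u)$.
\item \emph{Centering}: $\{u\}\in N(u)$.
\item \emph{Uniformity}: $\bigcup N(v)=\bigcup N(u)$ for all $v\in\bigcup N(u)$.
\item \emph{Absoluteness}: $N(v)=N(u)$ for all $v\in\bigcup N(u)$.
\item \emph{Nesting}: $N(u)$ is linearly ordered by inclusion.
\end{itemize}
\end{definition}

Weak centering and absoluteness together force $N(u)$ to have a single member \cite[Section 2]{GNO}, and so imply nesting. We are left with 15 \emph{nested} classes $\cl V,\cl{VN},\dots,\cl{VCA}$ and 13 \emph{preferential} classes:
\begin{gather*}
\cl{PCL},\ \cl{PN},\ \cl{PT},\ \cl{PW},\ \cl{PC},\qquad \cl{PU},\ \cl{PNU},\ \cl{PTU},\ \cl{PWU},\ \cl{PCU},\\
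\cl{PA},\ \cl{PNA},\ \cl{PTA}.
\end{gather*}

We use four abbreviations. The binary ones bind less tightly than $\wedge$ and $\vee$, and more tightly than $\to$.
\begin{align*}
\Box A&:=\neg A>\bot & A\ll B&:=(A\vee B)>\neg A\\
A\tl B&:=(A\wedge\neg B)\ll B & A\preceq B&:=(B\ll A)\to\Box\neg A
\end{align*}
Thus $u\Vdash\Box A$ iff $A$ holds throughout $\bigcup N(u)$. The formula $A\ll B$ says that $A$ is negligible compared with $B$:
\begin{equation}\label{eq:ll}
\parbox{0.82\textwidth}{$u\Vdash A\ll B$ iff every $\alpha\in N(u)$ that meets $A$ includes some $\beta\in N(u)$ that meets $B$ and misses $A$.}
\end{equation}
Say that $B$ \emph{dominates} $A$ at $u$ if every $\alpha\in N(u)$ that meets $A$ meets $B$. By (\ref{eq:ll}), the formula $A\tl B$ is a sufficient condition for domination. Clearly, if $B$ dominates every $A(d)$, then it dominates $\exists xA$. The relations $\ll$ and $\tl$ lack this property.

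\begin{example}\label{ex:lottery}
Consider an infinite lottery, as in \cite{FHK}. Let $W=D=\omega$, let $P(d)$ hold only at the world $d$, and let the neighbourhoods be the final segments of $\omega$. Let $B$ hold at the even worlds. Then $P(d)\ll B$ and $P(d)\tl B$ hold for all $d$, but $\exists xP(x)\ll B$ and $\exists xP(x)\tl B$ both fail.
\end{example}

We can therefore certify that $B$ dominates $A$ by covering $A$ with a family of formulas, covering each of these with a further family, and so on, until only formulas $A'$ with $A'\tl B$ remain.

\begin{definition}
\emph{Covering formulas} are defined by $\Cov(A_0;B):=A_0\tl B$ and
\[ \Cov(A_0,\dots,A_n;B):=\exists\bar y_1\bigl(\Box(A_0\to\exists\bar x_1A_1)\wedge\forall\bar x_1\,\Cov(A_1,\dots,A_n;B)\bigr). \]
The \emph{blocks} $\bar y_1,\bar x_1,\dots,\bar y_n,\bar x_n$ used at the successive steps are pairwise disjoint, possibly empty, lists of variables. No variable of $\bar y_i,\bar x_i$ may be free in $B$ or in $A_0,\dots,A_{i-1}$. We call $\Cov(A_0,\dots,A_n;B)$ a covering formula \emph{for} $(A_0,B)$, of \emph{length} $n$.
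\end{definition}

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l}
\hline
\textbf{The basic system $\HH_0$}\\
Classical first-order logic with identity, for all formulas of $\LL$\\
(RCEA) from $A\leftrightarrow B$ infer $(A>C)\leftrightarrow(B>C)$\\
(RCK) from $A\to B$ infer $(C>A)\to(C>B)$\\
(ID) $A>A$\qquad (R-And) $(A>B)\wedge(A>C)\to(A>(B\wedge C))$\\
(CM) $(A>B)\wedge(A>C)\to((A\wedge B)>C)$\\
(OR) $(A>C)\wedge(B>C)\to((A\vee B)>C)$\qquad (NI) $x\neq y\to\Box\,x\neq y$\\
\hline
\textbf{Axioms for the semantic conditions}\\
(N) $\neg\Box\bot$\qquad (T) $\Box A\to A$\qquad (C) $A\wedge B\to(A>B)$\\
(W$_1$) $(A>B)\to(A\to B)$\qquad (W$_2$) $A\wedge(\top>B)\to(A>B)$\\
(U$_1$) $\Box A\to\Box\Box A$\qquad (U$_2$) $\neg\Box A\to\Box\neg\Box A$\\
(A$_1$) $(A>B)\to\Box(A>B)$\qquad (A$_2$) $\neg(A>B)\to\Box\neg(A>B)$\\
(CV) $(A>C)\wedge\neg(A>\neg B)\to((A\wedge B)>C)$\quad (for nesting)\\
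\hline
\textbf{Quantifier axioms}\quad ($x$ and $\bar x$ not free in $B$)\\
(Q$_n$) $\Cov(A_0,\dots,A_n;B)\to(C\ll A_0\to C\ll B)\wedge(B\ll C\to A_0\ll C)$\\
(Q) $\forall\bar x(A\tl B)\to(C\ll\exists\bar xA\to C\ll B)\wedge(B\ll C\to\exists\bar xA\ll C)$\\
(QV) $\forall x(A\preceq B)\to(\exists xA\preceq B)$\\
\hline
\end{tabular}
\caption{Axioms and rules}\label{fig:ax}
\end{figure}

\begin{definition}
For each of the 28 classes $\KK$, let $\HH^-_\KK$ be $\HH_0$ together with the axioms of Figure~\ref{fig:ax} for the conditions defining $\KK$. We put
\[ \HH_\KK=\begin{cases}\HH^-_\KK+\{(\mathrm Q_n)\mid n\geq0\}&\text{if $\KK$ is preferential,}\\ \HH^-_\KK+(\mathrm{QV})&\text{if $\KK$ is nested.}\end{cases} \]
A system is \emph{strongly complete} for a class if every set of formulas consistent in the system is forced, under some assignment, at some world of a model in the class.
\end{definition}

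The scheme (Q) amounts to the case of (Q$_1$) in which $\bar y_1$ is empty and $A_0$ is $\exists\bar x_1A_1$. Provably equivalent formulas can be interchanged in any context, by (RCEA) and (RCK). We shall often use this fact and the next proposition without mention.

\begin{proposition}\label{pr:basic}
In $\HH_0$ the operator $\Box$ is a normal modality, and the following are derivable:
\begin{enumerate}[noitemsep]
\item $(A>B)\leftrightarrow(A\wedge\neg B\ll A)$, \ $\Box\neg A\leftrightarrow(A\ll\bot)$, \ and $\bot\ll A$;
\item $(A\ll A\vee B)\leftrightarrow(A\ll B)$;
\item $(A\ll C)\wedge(B\ll C)\to(A\vee B\ll C)$;
\item $\Box(A'\to A)\wedge\Box(B\to B')\wedge(A\ll B)\to(A'\ll B')$;
\item $(A\ll B)\vee\Box(A\to B)\to(A\tl B)$, \ and $(A\tl C)\wedge(B\tl C)\to(A\vee B\tl C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Items 1 and 2 follow from (ID), (R-And) and the two rules. We next show that $A\ll B$ implies $A'\ll B'$ when $A'\to A$ and $B\to B'$ are derivable. We have $((A\vee B')\wedge\neg(A\vee B))>\neg A$ by (ID), so $A\ll B$ gives $(A\vee B')>\neg A$ by (OR). Hence $(A\vee B')>(A'\vee B')$ and $(A\vee B')>\neg A'$, and (CM) gives $A'\ll B'$.

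For 3, weaken the premisses to $A\ll B\vee C$ and $B\ll A\vee C$ and apply (R-And). Normality of $\Box$ now follows from 1. For 4, let $Z=(A'\wedge\neg A)\vee(B\wedge\neg B')$. The premisses give $Z\ll\bot$, and then successively $A\vee Z\ll B$, \ $A\vee Z\ll A\vee Z\vee B'$, \ $A\vee Z\ll B'$ and $A'\ll B'$. Item 5 follows from 1, 3 and 4.
\end{proof}

\section{Soundness and completeness}

\subsection{Soundness}

\begin{theorem}[Soundness]
Every theorem of $\HH_\KK$ is valid in all models of $\KK$.
\end{theorem}

\begin{proof}
The propositional axioms and rules are checked as in \cite{GNO,Lewis}. For (W$_2$), note that if $u\Vdash A$ in a weakly centred model, then every neighbourhood of $u$ meets $A$. The classical axioms and (NI) are clearly valid.

For (Q$_n$), we show by induction on $n$ that $u\Vdash\Cov(A_0,\dots,A_n;B)$ implies that $B$ dominates $A_0$ at $u$. The case $n=0$ was noted above. For $n>0$, fix witnesses for $\bar y_1$. A neighbourhood that meets $A_0$ meets $A_1$ for some values of $\bar x_1$, so it meets $B$ by the inductive hypothesis. When $B$ dominates $A_0$, both implications in the consequent of (Q$_n$) are immediate from (\ref{eq:ll}).

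For (QV), it suffices to see that in a nested model $A\preceq B$ expresses that $B$ dominates $A$. If $\alpha$ meets $A$ and misses $B$, then every neighbourhood meeting $B$ includes $\alpha$, so $B\ll A$ holds and $\Box\neg A$ fails. Conversely, if $B\ll A$ holds and some neighbourhood meets $A$, then by (\ref{eq:ll}) some neighbourhood meets $A$ and misses $B$.
\end{proof}

\subsection{Completeness of quantified $\cl{PCL}$}\label{sec:pcl}

Fix a system $\HH_\KK$. The proof has two parts. We first construct a set of Henkin theories over a common domain, each equipped with a relation that behaves like domination. We then turn these relations into neighbourhoods.

\begin{definition}
Let $D$ be non-empty and countable. A \emph{state} over $D$ is a set $X$ of sentences of $\LL(D)$ such that:
\begin{itemize}[noitemsep]
\item $X$ contains every sentence obtained from a theorem by substituting elements of $D$ for its free variables;
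\item membership in $X$ obeys the classical truth tables for $\bot,\wedge,\vee,\to$;
\item $\forall xA\in X$ iff $A(d)\in X$ for all $d\in D$, and $(d=e)\in X$ iff $d=e$.
\end{itemize}
We write $A\ll_XB$ for $(A\ll B)\in X$.
\end{definition}

By Henkin's construction, followed by the quotient under identity, every consistent set of formulas is contained in a state once suitable constants are substituted for its free variables.

\begin{definition}\label{def:comp}
A \emph{comparison} for a state $X$ is a transitive relation $\sq$ on sentences such that:
\begin{enumerate}[label=(c\arabic*),noitemsep]
\item if $(A\tl S)\in X$, then $A\sq S$;
\item if $A\sq S$ and $B\sq S$, then $A\vee B\sq S$;
\item if $A\sq B$, then $C\ll_XA$ implies $C\ll_XB$, and $B\ll_XC$ implies $A\ll_XC$;
\item if $A(d)\sq S$ for all $d\in D$, then $\exists xA\sq S$.
\end{enumerate}
\end{definition}

By (c1), $A\sq B$ holds whenever $\Box(A\to B)\in X$ or $A\ll_XB$. By (c3) and $\bot\ll_X\bot$, we have $A\sq\bot$ iff $\Box\neg A\in X$. The next lemma is a form of the Rasiowa--Sikorski lemma \cite{RS}.

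\begin{lemma}\label{le:rs}
Let $\sq$ be a comparison for a state $X$ over $D$, and let $C\nsq S$. Then some state $Y$ over $D$ contains $C$ and contains no $A$ with $A\sq S$.
\end{lemma}

\begin{proof}
List the sentences as $F_0,F_1,\dots$. Starting from $C_0=C$, we define sentences $C_i\nsq S$. By (c1) and (c2), one of $C_i\wedge F_i$ and $C_i\wedge\neg F_i$ is not $\sq S$; call it $C'$. If $C'$ is the second of these and $F_i$ is $\forall xG$, then by (c4) there is $d$ with $C'\wedge\neg G(d)\nsq S$, and we take this conjunction as $C_{i+1}$. Otherwise $C_{i+1}=C'$.

Let $Y=\{A\mid\Box(C_i\to A)\in X\text{ for some }i\}$. Each $A\in Y$ satisfies $C_i\sq A$ for some $i$, so $A\nsq S$. In particular $\bot\notin Y$. Since $\Box$ is normal, $Y$ contains $C$ and the instances of theorems, and is closed under modus ponens. By construction it decides every sentence and contains a counterexample to each universal sentence it rejects. By (NI) it contains $d\neq e$ for distinct $d,e$. Hence $Y$ is a state.
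\end{proof}

From now until Subsection~\ref{sec:lewis}, $\KK$ is a preferential class.

\begin{definition}
Put $A\sq_XB$ if $X$ contains a covering sentence for $(A,B)$.
\end{definition}

We rename blocks whenever this is needed to avoid clashes. If $\theta$ is a covering formula for $(A,B)$, then $\Box(A'\to A)\wedge\theta$ is a covering formula for $(A',B)$, whose first two blocks are empty. We call this operation \emph{prefixing}.

\begin{lemma}\label{le:merge}
Let $\theta$ and $\theta'$ be covering formulas for $(A,B)$ and $(A',B)$.
\begin{enumerate}[noitemsep]
\item There is a covering formula $\theta\oplus\theta'$ for $(A\vee A',B)$ such that $\theta\wedge\theta'\to\theta\oplus\theta'$ is derivable.
\item If $A'$ is $A$, there is a covering formula $\eta$ for $(A,B)$ such that $\exists z\exists z'(z\neq z')\wedge(\theta\vee\theta')\to\eta$ is derivable.
\end{enumerate}
Neither construction introduces free variables.
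\end{lemma}

\begin{proof}
Let $\theta=\Cov(A_0,\dots,A_n;B)$ and $\theta'=\Cov(A'_0,\dots,A'_m;B)$.

1. By prefixing trivial steps we may assume $n=m$. We may also assume that the blocks of either formula do not occur in the other. Let $\theta\oplus\theta'$ be $\Cov(A_0\vee A'_0,\dots,A_n\vee A'_n;B)$, with corresponding blocks concatenated. The implication follows by induction on $n$. The base is Proposition~\ref{pr:basic}.5. For the step, $\Box(A_0\to\exists\bar xA_1)$ and $\Box(A'_0\to\exists\bar x'A'_1)$ imply $\Box(A_0\vee A'_0\to\exists\bar x\bar x'(A_1\vee A'_1))$.

2. If no block variable is free in $G$, let $\theta^G=\Cov(A_0\wedge G,\dots,A_n\wedge G;B)$. By induction on $n$, both $\theta\to\theta^G$ and $\Box\neg G\to\theta^G$ are derivable. Let $G$ be $z=z'$, for fresh variables $z,z'$, and put
\[ \eta=\exists z\exists z'\bigl(\Box(A\to(A\wedge G)\vee(A\wedge\neg G))\wedge(\theta^G\oplus\theta'^{\,\neg G})\bigr). \]
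The identity axioms give $G\to\Box G$, and (NI) gives $\neg G\to\Box\neg G$. So each of $\theta\wedge G$ and $\theta'\wedge\neg G$ implies $\theta^G\wedge\theta'^{\,\neg G}$, and hence $\eta$.
\end{proof}

\begin{lemma}\label{le:three}
The relation $\sq_X$ is transitive and satisfies (c1), (c2) and (c3).
\end{lemma}

\begin{proof}
Condition (c1) holds by definition, (c2) by Lemma~\ref{le:merge}.1, and (c3) by the axioms (Q$_n$). Suppose that $\Cov(A_0,\dots,A_n;B)\in X$ and $B\sq_XS$. For any values of the block variables, if $(A_n\tl B)\in X$, then $A_n\wedge\neg B\ll_XS$ by (c3), so $(A_n\wedge\neg B\tl S)\in X$. Moreover, $\Box(A_{i-1}\to\exists\bar x_iA_i)$ implies $\Box(A_{i-1}\wedge\neg B\to\exists\bar x_i(A_i\wedge\neg B))$. A covering formula is built from these components by $\wedge,\forall,\exists$, so
\[ \Cov(A_0\wedge\neg B,\dots,A_n\wedge\neg B;S)\in X. \]
By (c2), $(A_0\wedge\neg B)\vee B\sq_XS$. By prefixing, $A_0\sq_XS$.
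\end{proof}

Condition (c4) is not automatic, because different individuals $d$ may need different covering formulas. We obtain it by adding individuals, using compactness, the L\"owenheim--Skolem theorem and the elementary chain theorem of classical logic \cite{CK}.

The \emph{skeleton} of a sentence of $\LL(D)$ results from replacing each occurrence of a constant by a blank. Let $\LL^\circ$ be the classical language with one $n$-ary relation symbol for each skeleton with $n$ blanks. A set of sentences of $\LL(D)$ is then the same thing as an $\LL^\circ$-structure on $D$, and the conditions defining a state form a first-order theory in $\LL^\circ$. A \emph{family} is a countable indexed collection of states over one countable set $D$. We regard it as a single structure on $D$, with a copy of $\LL^\circ$ for each index. A countable elementary extension of a family is again a family.

If $X$ over $D$ becomes $X'$ in such an extension, then
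\begin{equation}\label{eq:inv}
A\sq_XB\quad\text{iff}\quad A\sq_{X'}B,\qquad\text{for sentences $A,B$ of $\LL(D)$.}
\end{equation}
Indeed, $X$ consists of the $\LL(D)$-sentences in $X'$. If a covering sentence for $(A,B)$ in $X'$ has new constants in $A_1,\dots,A_n$, we replace them by fresh variables and add these to $\bar y_1$. The result is a covering sentence in $X$.

\begin{lemma}\label{le:sat}
Every family has a countable elementary extension in which $\sq_X$ is a comparison for every member $X$.
\end{lemma}

\begin{proof}
Let $X$ be a member of a family over $D$, and suppose that $\exists xA\nsq_XS$. Let $\Theta$ be the set of covering formulas for $(A,S)$ in $\LL(D)$ with at most $x$ free. The conditions ``$\theta(x)\notin X$'', for $\theta\in\Theta$, form a type in $x$ over the family.

This type is finitely satisfiable. Otherwise $\forall x(\theta_1\vee\dots\vee\theta_r)\in X$ for some $\theta_i\in\Theta$. Then $\forall x\theta\in X$ for a single $\theta\in\Theta$: this is trivial if $|D|=1$, and follows from Lemma~\ref{le:merge}.2 otherwise. But then $\Box(\exists xA\to\exists xA)\wedge\forall x\theta$ is a covering sentence for $(\exists xA,S)$ in $X$, a contradiction.

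If $e$ realises the type in an elementary extension, then $A(e)\nsq_{X'}S$. For suppose that $\Cov(A(e),A_1,\dots,A_n;S)\in X'$. Quantifying away the new constants of $A_1,\dots,A_n$, as in the proof of (\ref{eq:inv}), gives $\theta(e)\in X'$ for some $\theta\in\Theta$.

There are countably many such types, so a countable elementary extension realises them all. Repeat this step $\omega$ times and take the union. By (\ref{eq:inv}), if $\exists xA\nsq S$ in the union, this was so at a finite stage, and the witness $e$ obtained at the next stage still satisfies $A(e)\nsq S$ in the union. So (c4) holds, and Lemma~\ref{le:three} gives the other conditions.
\end{proof}

Suppose that $\St$ is a set of states over one domain, with a comparison $\sq_X$ for each $X\in\St$. We put
\[ \alpha^X_S=\{Y\in\St\mid Y\text{ contains no $A$ with }A\sq_XS\}. \]
If $S\sq_XS'$, then $\alpha^X_{S'}\subseteq\alpha^X_S$. We call $\St$ \emph{full} if, for all $X\in\St$ and all sentences $C,S$,
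\begin{equation}\label{eq:full}
\text{some member of $\alpha^X_S$ contains $C$}\quad\text{iff}\quad C\nsq_XS.
\end{equation}
The direction from left to right always holds.

\begin{proposition}\label{pr:full}
Every state is contained in a member of a full set of states over a countable domain, the comparisons being those given by covering sentences.
\end{proposition}

\begin{proof}
Start with the family consisting of the given state, and alternate two steps $\omega$ times. First apply Lemma~\ref{le:sat}. Then, for every member $X$ and all $C\nsq_XS$, add under a new index a state $Y$ given by Lemma~\ref{le:rs}. For each index take the union of its states, and let $\St$ be the set of these unions.

The reducts to any finite set of indices form an elementary chain, from the stage at which those indices are present. So the members of $\St$ are states, and (\ref{eq:inv}) holds between each stage and the limit. Condition (c4) holds in the limit as in Lemma~\ref{le:sat}.

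Suppose that $C\nsq_XS$ in the limit. By (\ref{eq:inv}), a state $Y$ containing $C$ was added for $X,C,S$ at some stage. For each covering formula $\theta(\bar z)$ for a pair $(A(\bar z),S)$ in the language of that stage, the family then satisfied the first-order condition
\[ \text{for all $\bar z$, if $\theta(\bar z)\in X$ then $A(\bar z)\notin Y$.} \]
These conditions still hold in the limit. Every covering sentence for a pair $(A,S)$ in the final language is an instance of one of these $\theta(\bar z)$. Hence $Y\in\alpha^X_S$.
\end{proof}

Taking all the $\alpha^X_S$ as neighbourhoods would verify the conditionals in $X$, but might verify others too. For each conditional outside $X$ we therefore select a subcollection that refutes it and still verifies those in $X$.

\begin{lemma}[Separation]\label{le:sep}
Let $\sq$ be a comparison for $X$, and let $t$ be a sentence $A>B$. There is a set $\FF^X_t$ of sentences, determined by $t$, $\sq$ and $\ll_X$, such that:
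\begin{enumerate}[noitemsep]
\item $\bot\in\FF^X_t$;
\item if $S\in\FF^X_t$, $C\nsq S$ and $G\ll_XC$, then there is $S'\in\FF^X_t$ with $S\vee G\sq S'$ and $C\nsq S'$;
\item if $t\notin X$, $S\in\FF^X_t$ and $A\wedge\neg B\sq S$, then $A\sq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first observe that
\begin{equation}\label{eq:anti}
\text{if $C\nsq S$ and $G\ll_XC$, then $C\nsq S\vee G$.}
\end{equation}
Otherwise $G\ll_XS\vee G$ by (c3), so $G\ll_XS$, and $C\sq S\vee G\sq S$. Thus the set of all sentences satisfies 1 and 2. We take it as $\FF^X_t$ when $t\in X$.

Let $t\notin X$ and $E=A\wedge\neg B$, so that $E\ll_XA$ fails. Call $S$ \emph{large} if there is a sentence $H$ with
\[ H\ll_XS\vee A\qquad\text{and}\qquad E\sq S\vee H. \]
Let $\FF^X_t$ consist of those $S$ which are not large or satisfy $A\sq S$.

If $\bot$ were large, we would have $E\sq H\ll_XA$, and so $E\ll_XA$ by (c3). This proves 1. If $E\sq S$, then $S$ is large, with $H=\bot$. This proves 3.

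For 2, if $S\vee G\in\FF^X_t$, take $S'=S\vee G$ and use (\ref{eq:anti}). Otherwise $S\vee G$ is large, say with witness $H$, and $A\nsq S\vee G$. Then $A\nsq S$, so $S$ is not large. Take $S'=S\vee G\vee A$, which belongs to $\FF^X_t$, and suppose that $C\sq S'$. Then $G\ll_XS'$ by (c3), and $H\ll_XS'$ by the choice of $H$. Items 3, 4 and 2 of Proposition~\ref{pr:basic} give $G\vee H\ll_XS\vee A$. Since $E\sq S\vee G\vee H$, the sentence $G\vee H$ shows that $S$ is large, a contradiction.
\end{proof}

The subcollections are placed on disjoint copies of $\St$, so that they do not interfere. The last coordinate in the next definition is needed only for the centering conditions.

\begin{definition}\label{def:can}
Let $\St$ be a full set of states over $D$, and let $T$ be the set of sentences of $\LL(D)$ of the form $A>B$. The \emph{canonical model} has domain $D$ and worlds $W=\St\times T\times\{0,1\}$. For $u=(X,s,i)$, let $I(P,u)=\{\bar d\mid P(\bar d)\in X\}$, and let $N(u)$ consist of the non-empty sets
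\[ \nu^X_{t,S}=\alpha^X_S\times\{t\}\times\{0,1\}\qquad(t\in T,\ S\in\FF^X_t). \]
\end{definition}

\begin{lemma}[Truth Lemma]\label{le:truth}
For $u=(X,s,i)$ and every sentence $F$, we have $u\Vdash F$ iff $F\in X$.
\end{lemma}

\begin{proof}
We use induction on the number of logical symbols in $F$. Only the case $F=A>B$ needs an argument. Let $E=A\wedge\neg B$. By the inductive hypothesis and (\ref{eq:full}), $\nu^X_{t,S}$ meets $A$ iff $A\nsq_XS$, and likewise for $E$.

Suppose that $F\in X$, so $E\ll_XA$. Let $\nu^X_{t,S}\in N(u)$ meet $A$. Lemma~\ref{le:sep}.2 gives $S'\in\FF^X_t$ with $S\vee E\sq_XS'$ and $A\nsq_XS'$. Then $\nu^X_{t,S'}$ is a neighbourhood included in $\nu^X_{t,S}$ that meets $A$ and misses $E$. Hence $u\Vdash F$.

Suppose that $F\notin X$. Then $\Box\neg A\notin X$, so $\nu^X_{F,\bot}$ is a neighbourhood that meets $A$. Any neighbourhood included in it has the form $\nu^X_{F,S}$ with $S\in\FF^X_F$. By Lemma~\ref{le:sep}.3, if this neighbourhood misses $E$, then it misses $A$. Hence $u\nVdash F$.
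\end{proof}

Proposition~\ref{pr:full} and the Truth Lemma give the first main result.

\begin{theorem}[Completeness]\label{th:pcl}
$\HH_{\cl{PCL}}$ is strongly complete for the class of all neighbourhood models.
\end{theorem}

\subsection{Completeness for extensions}\label{sec:ext}

We now make sure that the canonical model belongs to $\KK$. Put
\[ R(X)=\alpha^X_\bot=\{Y\in\St\mid A\in Y\text{ whenever }\Box A\in X\}. \]
By Lemma~\ref{le:sep}.1, $\bigcup N(u)=R(X)\times T\times\{0,1\}$ for $u=(X,s,i)$.

\subsubsection*{Normality, total reflexivity and uniformity}
Axiom (N) gives $\top\nsq_X\bot$, so $R(X)\neq\emptyset$. Axiom (T) gives $X\in R(X)$. By (U$_1$) and (U$_2$), any $Y\in R(X)$ contains the same sentences $\Box A$ as $X$, so $R(Y)=R(X)$.

\subsubsection*{Absoluteness}
By (A$_1$) and (A$_2$), any $Y\in R(X)$ contains the same conditionals as $X$. Covering sentences are built from conditionals by $\wedge,\forall,\exists$, so $Y$ also contains the same covering sentences. Thus $X$ and $Y$ have the same relations $\ll$ and $\sq$, and hence the same neighbourhoods.

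\subsubsection*{Weak centering}
No preferential class combines this condition with absoluteness. Axiom (W$_1$) shows that $B\ll_XC$ implies $B\notin X$. With (T), an induction on the length of covering sentences then gives
\begin{equation}\label{eq:true}
\text{if $A\sq_XS$ and $A\in X$, then $S\in X$.}
\end{equation}
Define $A\sq^+_XS$ iff $A\sq_XS$ or $S\in X$. This relation is transitive by (\ref{eq:true}), and it clearly satisfies (c1), (c2) and (c4). For (c3), the new case is $B\in X$. Then $B\ll_XC$ is impossible. If $C\ll_XA$, then $(\top>\neg C)\in X$, and (W$_2$) applied to $C\vee B$ gives $C\ll_XB$.

We use the comparisons $\sq^+_X$ in place of $\sq_X$. For $S\in X$, the set $\alpha^X_S$ becomes empty and both sides of (\ref{eq:full}) are false. For $S\notin X$ nothing changes, and $X\in\alpha^X_S$ by (\ref{eq:true}). So $\St$ is still full.

Now add the world $u=(X,s,i)$ to each member of $N(u)$. This does not change the states represented in a neighbourhood. It does not change the inclusions either, since each $\nu^X_{t,S}$ is closed under changing the last coordinate. Nor does it change $\bigcup N(u)$. So the Truth Lemma and the argument for uniformity apply as before.

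\subsubsection*{Centering}
After the previous modification, add $\{u\}$ to $N(u)$. If $(A>B)\in X$ and $\{u\}$ meets $A$, then $\{u\}$ misses $A\wedge\neg B$ by (W$_1$). If $(A>B)\notin X$, then by (C) the set $\{u\}$ cannot both meet $A$ and miss $A\wedge\neg B$. So both halves of the Truth Lemma survive, and we have proved the following.

\begin{theorem}[Completeness for extensions]\label{th:ext}
For each preferential class $\KK$, the system $\HH_\KK$ is strongly complete for $\KK$.
\end{theorem}

Under absoluteness, a conditional keeps its truth value when it is moved inside another conditional. This removes the need for alternating quantifiers.

\begin{theorem}[Completeness with absoluteness]\label{th:abs}
For $\KK\in\{\cl{PA},\cl{PNA},\cl{PTA}\}$, the system $\HH^-_\KK+(\mathrm Q)$ is sound and strongly complete for $\KK$.
\end{theorem}

\begin{proof}
It suffices to derive (Q$_n$). With $B=C=\bot$, the scheme (Q) gives the Barcan formula $\forall\bar x\Box A\to\Box\forall\bar xA$. Let $\theta_i=\Cov(A_i,\dots,A_n;B)$, let $\bar z_i$ list the blocks of index greater than $i$, and put $A^*=A_n\wedge\theta_n$.

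The formula $\theta_n$ is the conditional $A_n\tl B$. It implies $A^*\tl B$. Its negation implies $\Box\neg A^*$ by (A$_2$), and hence also $A^*\tl B$. So $\forall\bar z_0(A^*\tl B)$ is derivable.

Next, $\theta_i\to\Box(A_i\to\exists\bar z_iA^*)$ is derivable, by downward induction on $i$. For $i=n$ use (A$_1$). For $i<n$, the inductive hypothesis and the Barcan formula show that $\forall\bar x_{i+1}\theta_{i+1}$ implies $\Box\forall\bar x_{i+1}(A_{i+1}\to\exists\bar z_{i+1}A^*)$. Combine this with $\Box(A_i\to\exists\bar x_{i+1}A_{i+1})$, recalling that $\bar y_{i+1}$ is not free in $A_i$.

Thus $\theta_0$ implies $\Box(A_0\to\exists\bar z_0A^*)$. Now (Q$_n$) follows from (Q) for $A^*$ and Proposition~\ref{pr:basic}.4.
\end{proof}

\subsection{Completeness for Lewis' logics}\label{sec:lewis}

Let $\KK$ be a nested class. We now let $A\sq_XB$ mean $(A\preceq B)\in X$. This is Lewis' comparative possibility, with its arguments reversed.

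\begin{lemma}\label{le:total}
The relation $\sq_X$ is a total comparison for $X$.
\end{lemma}

\begin{proof}
We omit the subscript $X$, and call $A$ \emph{null} if $A\ll\bot$, or equivalently $A\ll A$. The relation $\ll$ is transitive: $A\ll B\ll C$ gives $A\vee B\ll A\vee B\vee C$, and hence $A\ll C$. Moreover,
\begin{equation}\label{eq:mod}
\text{if $A\ll C$, then $A\ll B$ or $B\ll C$.}
\end{equation}
Indeed, $X$ contains $(A\vee B\vee C)>\neg A$. If it contains $(A\vee B\vee C)>\neg(A\vee B)$, then $B\ll C$. Otherwise (CV) gives $A\ll B$.

Write $A<B$ if $A\ll B$ and $B$ is not null, so that $A\sq B$ iff $B\not<A$. The relation $<$ is irreflexive and transitive. It also satisfies (\ref{eq:mod}), because a null $B$ has $B\ll C$ for all $C$. Hence $\sq$ is a total preorder.

For (c1), if $A\wedge\neg S\ll S$ and $S\ll A$, then $A\vee S\ll A\vee S$, so $A$ is null. For (c2), we may assume $B\sq A$. If $A\ll A\vee B$, then $A\ll B$, so $B$ is null, and so are $A$ and $A\vee B$. Thus $A\vee B\sq A\sq S$.

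For (c3), let $A\sq B$. If $A$ is null, both claims are clear. Otherwise $B\ll A$ fails, and both claims follow from (\ref{eq:mod}). Finally, (c4) is the axiom (QV).
\end{proof}

\begin{theorem}[Completeness for Lewis' logics]\label{th:lewis}
For each nested class $\KK$, the system $\HH_\KK$ is strongly complete for $\KK$, even for its models with countable domain.
\end{theorem}

\begin{proof}
Take a state over $D$ containing the given consistent set, and let $\St$ be the set of all states over $D$. It is full by Lemmas~\ref{le:rs} and~\ref{le:total}. Let $W=\St$, interpret predicates by membership, and let $N(X)$ consist of all non-empty $\alpha^X_S$. These sets are nested because $\sq_X$ is total.

If $(A>B)\notin X$, then $A\sq_XA\wedge\neg B$ by the definition of $\preceq$. Together with (\ref{eq:anti}), this shows that the set of all sentences has the three properties of Lemma~\ref{le:sep}, for every $t$. The proof of the Truth Lemma therefore applies without taking copies.

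Normality, total reflexivity, uniformity and absoluteness follow as in Subsection~\ref{sec:ext}. Under (W$_1$), every $A\in X$ satisfies $\top\sq_XA$. So if $X\notin\alpha^X_S$, then $\top\sq_XS$ and $\alpha^X_S$ is empty; this is weak centering. For centering, add $\{X\}$ to $N(X)$ as before. This preserves nesting and uniformity. It also preserves absoluteness, since (C), (A$_1$) and (W$_1$) yield $A\to\Box A$, and hence $R(X)=\{X\}$.
\end{proof}

\section{Preference orderings and possibility measures}

\begin{definition}
In an \emph{ordering model}, $N(u)$ is replaced by a set $W_u\subseteq W$ with a preorder $\leq_u$. Here $u\Vdash A>B$ iff for every $A$-world $v\in W_u$ there is an $A$-world $v'\leq_uv$ such that all $A$-worlds $v''\leq_uv'$ force $B$.

Normality, total reflexivity and uniformity are defined with $W_u$ in place of $\bigcup N(u)$. Absoluteness requires $(W_v,\leq_v)=(W_u,\leq_u)$ for $v\in W_u$. Centering requires $u$ to lie in $W_u$, strictly below all its other members. Nesting requires $\leq_u$ to be total.
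\end{definition}

\begin{theorem}\label{th:order}
Let $\KK$ be a class which either requires centering or does not require weak centering. Then $\HH_\KK$ is sound and strongly complete for the ordering models with the corresponding properties. If $\KK$ is preferential, the preorders may be taken to be partial orders.
\end{theorem}

\begin{proof}
The principal down-sets of the preorders turn an ordering model into a neighbourhood model with the same forcing relation and the corresponding properties. This gives soundness.

For completeness, take a neighbourhood model in $\KK$. We may leave aside $\cl{VCA}$, where $N(u)=\{\{u\}\}$. Let $W'=W\times\mathcal P(W)\times\omega$, with predicates interpreted according to the first coordinate. For $u'\in W'$ with first coordinate $u$, put $W_{u'}=(\bigcup N(u))\times\mathcal P(W)\times\omega$. For $p=(v,\alpha,n)\in W_{u'}$, let $r(p)=\alpha$ if $v\in\alpha\in N(u)$. Otherwise let $r(p)$ be a member of $N(u)$ containing $v$, chosen as a function of $v$ and $N(u)$.

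If $\KK$ is nested, put $p\leq_{u'}q$ iff $r(p)\subseteq r(q)$. If $\KK$ is preferential, require in addition that $p=q$ or that $p$ has a larger third coordinate than $q$. In both cases:
\begin{itemize}[noitemsep]
\item the first coordinates of the points $p\leq_{u'}q$ are exactly the members of $r(q)$;
\item if $v\in\beta\in N(u)$ and $\beta\subseteq r(q)$, then some $p\leq_{u'}q$ has first coordinate $v$ and $r(p)=\beta$.
\end{itemize}
Every member of $N(u)$ is a value of $r$, so these two facts make the two truth conditions for $>$ agree. By induction, $u'$ forces the same sentences as $u$. All the conditions other than centering are preserved.

For centering, move $u'$ strictly below the other points of $W_{u'}$. If $u\Vdash A$, then in both models $A>B$ holds iff $u\Vdash B$. If $u\nVdash A$, the position of $u'$ is irrelevant to $A>B$.
\end{proof}

In particular, $\HH_{\cl{VC}}$ axiomatizes the constant-domain quantified logic of Lewis' centred similarity orderings. Structures with one partial order common to all worlds, as in \cite{FHK}, are covered by Theorems~\ref{th:abs} and~\ref{th:order}.

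\begin{definition}
In a \emph{possibility model}, $N$ is replaced by a function $\pi:W\to[0,1]$ with supremum 1. Let $\Pi(A)$ be the supremum of $\pi$ on $\ext A$, with $\sup\emptyset=0$. Then $A>B$ holds iff $\Pi(A)=0$ or $\Pi(A\wedge\neg B)<\Pi(A)$.
\end{definition}

\begin{theorem}
$\HH_{\cl{VNA}}$ is sound and strongly complete for possibility models.
\end{theorem}

\begin{proof}
In a nested model, $A>B$ holds iff no neighbourhood meets $A$, or some neighbourhood meets $A$ and misses $A\wedge\neg B$. Soundness follows by taking as neighbourhoods the sets $\{v\mid\pi(v)>r\}$, for $0\leq r<1$.

Conversely, let $u$ be a world in a $\cl{VNA}$-model with countable domain, and list the sentences as $F_1,F_2,\dots$. For $\alpha\in N(u)$ put $g(\alpha)=\sum\{2^{-i}\mid\alpha\text{ misses }F_i\}$, a positive number. Take as worlds $u$ itself, with $\pi(u)=0$, and a copy $(v,\alpha)$ of $v$ whenever $v\in\alpha\in N(u)$, with $\pi(v,\alpha)=g(\alpha)/\sup g$.

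Forcing is preserved, by induction on sentences. For the conditional, note that $\Pi(A)=0$ iff no neighbourhood meets $A$. If $\alpha$ meets $A$ and misses $F_i=A\wedge\neg B$, then every $\beta$ meeting $F_i$ includes $\alpha$, so $g(\beta)\leq g(\alpha)-2^{-i}$. Hence $\Pi(F_i)<\Pi(A)$. If there is no such $\alpha$, then $\Pi(F_i)=\Pi(A)$.
\end{proof}

\section{Limits on axiomatization}

To show that a formula is not derivable, we use structures that validate the propositional axioms but need not be neighbourhood models. They are a special case of the plausibility structures of \cite{FHK}, with one measure for each world.

\begin{definition}
A \emph{rank} on $W$ is a function $\rho:\mathcal P(W)\to\{0,\dots,4\}$ such that $\rho(U\cup V)=\max(\rho(U),\rho(V))$, and $\rho(U)=0$ iff $U=\emptyset$. In a \emph{rank model}, $N(u)$ is replaced by a rank $\rho_u$, and
\[ u\Vdash A>B\quad\text{iff}\quad\ext A=\emptyset\text{ or }\rho_u\ext{A\wedge\neg B}<\rho_u\ext A. \]
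If $\rho$ takes values at most 3, its \emph{centering at} $u$ is the rank which has value 4 on sets containing $u$ and agrees with $\rho$ on the others.
\end{definition}

In a rank model, $u\Vdash A\ll B$ iff $\ext A=\emptyset$ or $\rho_u\ext A<\rho_u\ext B$. Also, $u\Vdash\Box A$ iff $\ext A=W$. On a finite algebra of sets, a rank is determined by its values on the atoms, and the truth condition becomes that of a finite nested system of neighbourhoods. So the formulas valid in a rank model are closed under the rules of $\HH_0$. They include its axioms, the Barcan formula, (CV), (N), (T), (U$_1$) and (U$_2$). If all $\rho_u$ are equal, (A$_1$) and (A$_2$) are valid. If each $\rho_u$ is a centering at $u$, then (W$_1$), (W$_2$) and (C) are valid.

\subsection{No bound on the number of variables}

A \emph{substitution instance} of a formula results from replacing its predicate letters by formulas, which may have further free variables as parameters, and renaming bound variables to avoid capture. A set $\Sigma$ of formulas \emph{axiomatizes} $\KK$ if the formulas valid in $\KK$ are exactly those derivable in $\HH_0$ extended by all substitution instances of members of $\Sigma$. By Theorem~\ref{th:lewis}, each nested class is axiomatized by a finite set.

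Fix $k$, and put $m=k+2$. Let $D$ be countably infinite, and let $W$ be the set of $m$-tuples of distinct elements of $D$. For finite $E\subseteq D$, put
\[ \beta_E=\{w\mid\text{no entry of $w$ is in }E\},\qquad\gamma_E=\{w\mid\text{some entry of $w$ is not in }E\}. \]
Thus $\beta_E\subseteq\gamma_E$, and $\gamma_E$ is cofinite in $W$. For non-empty $U\subseteq W$, let $\rho(U)$ be 1 if $U$ is finite, 3 if $U$ intersects every $\beta_E$, and 2 otherwise. This defines a rank, invariant under permutations of $D$. Fix an $m$-ary letter $P$, let $P(\bar d)$ hold at $w$ iff $w=\bar d$, and let the other predicates be empty. We obtain a rank model $\mathcal R^a$ by taking $\rho_w=\rho$, and a rank model $\mathcal R^c$ by taking $\rho_w$ to be the centering of $\rho$ at $w$.

\begin{lemma}\label{le:fail}
An instance of (Q) fails in both $\mathcal R^a$ and $\mathcal R^c$.
\end{lemma}

\begin{proof}
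Fix a world $w$ and an individual $e$ not occurring in it. Let $A=P(\bar x)\wedge\neg P(w)$, let $B=\exists x_2\dots\exists x_mP(e,x_2,\dots,x_m)$, and let $C=\exists\bar xA$. At $w$, every instance of $A$ has rank at most 1, while $B$ has rank 2 and $C$ has rank 3. So $\forall\bar x(A\tl B)$ and $B\ll C$ hold, and $\exists\bar xA\ll C$ fails.
\end{proof}

\begin{lemma}\label{le:few}
Let $F$ contain at most $k$ distinct variables, free or bound. If $F$ is valid in $\cl{PTA}$, all its substitution instances are valid in $\mathcal R^a$. If $F$ is valid in $\cl{PCU}$, all its substitution instances are valid in $\mathcal R^c$.
\end{lemma}

\begin{proof}
Fix an instance and an assignment, and let $E_0$ be the finite set of values of the parameters. Reinterpret each predicate letter of $F$ by the formula substituted for it. We must show that $F$ is valid in the resulting rank model, which is invariant under the permutations fixing $E_0$ pointwise.

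Let $A>B$ be a subformula of $F$, with values assigned to its variables, and put $U=\ext A$ and $V=\ext{A\wedge\neg B}$. The set $V$ is invariant under the permutations fixing $E_0$ and at most $k$ further individuals. If $V$ is finite, all entries of its tuples must be among these fixed individuals. Since $m>k$, we get:
\begin{equation}\label{eq:few}
\text{if $V$ is finite, then $V\cap\beta_{E_0}=\emptyset$.}
\end{equation}

Let $\EE$ be the set of finite subsets of $D$ that include $E_0$. For $E\in\EE$, put
\[ \mathcal N_E=\{W\}\cup\{\beta_{E'},\gamma_{E'}\mid E\subseteq E'\in\EE\}. \]
We claim that the following are equivalent:
\begin{enumerate}[label=(\roman*),noitemsep]
\item $U=\emptyset$ or $\rho(V)<\rho(U)$;
\item for all $E\in\EE$, each member of $\mathcal N_E$ that intersects $U$ includes a member of $\mathcal N_E$ that intersects $U$ and is disjoint from $V$.
\end{enumerate}
Both hold if $V=\emptyset$. Otherwise there are three cases.

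If $\rho(V)<\rho(U)=3$, then each member of $\mathcal N_E$ includes $\beta_{E'}$ for all sufficiently large $E'$. Such a set intersects $U$, and for large $E'$ it is disjoint from $V$. So (ii) holds.

If $\rho(V)=1$ and $\rho(U)=2$, then the sets $\beta_{E'}$ are already disjoint from $V$, by (\ref{eq:few}). Every other member of $\mathcal N_E$ includes a set $\gamma_{E'}$ disjoint from $V$, and $\gamma_{E'}$ intersects the infinite set $U$. So (ii) holds.

If $\rho(V)=\rho(U)$, we find $E$ such that every member of $\mathcal N_E$ intersecting $U$ intersects $V$. Then $W$ is a counterexample to (ii). For rank 1, let $E$ contain all entries of tuples in $U$, so that only $W$ intersects $U$. For rank 2, take $E$ with $\beta_E\cap U=\emptyset$, and use the fact that $V$ is infinite. For rank 3, any $E$ will do. The claim is proved.

Now take $W\times\EE\times\{0,1\}$ as the set of worlds, with predicates interpreted according to the first coordinate. Give every world the neighbourhoods $\alpha\times\{E\}\times\{0,1\}$, for $E\in\EE$ and $\alpha\in\mathcal N_E$. This is a $\cl{PTA}$-model. In the case of $\mathcal R^a$, the claim shows by induction that a subformula of $F$ holds at $(w,E,i)$ iff it holds at $w$ in the rank model. This proves the first statement.

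For $\mathcal R^c$, add each world $u$ to all of its own neighbourhoods, and add the neighbourhood $\{u\}$. This gives a $\cl{PCU}$-model, and the last coordinate ensures that no new inclusions arise between the old neighbourhoods. At a world forcing $A$, both this model and the rank model make $A>B$ equivalent to $B$. At a world not forcing $A$, their truth conditions are (ii) and (i) respectively. So the same induction applies.
\end{proof}

\begin{theorem}[Unboundedly many variables]\label{th:var}
No preferential class is axiomatized by a set of formulas with a bounded number of variables. Hence, among the 28 classes, exactly the nested ones are finitely axiomatizable.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ axiomatizes a preferential class $\KK$, and that each member of $\Sigma$ has at most $k$ variables. The class $\KK$ includes $\cl{PTA}$ or $\cl{PCU}$. By Lemma~\ref{le:few}, every formula derivable from $\Sigma$ is valid in $\mathcal R^a$ or in $\mathcal R^c$, respectively. This contradicts Lemma~\ref{le:fail}, because (Q) is valid in $\KK$.
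\end{proof}

\begin{remark}
The models $\mathcal R^a$ and $\mathcal R^c$ validate (CV) and the Barcan formula. So $\HH^-_\KK$ with the Barcan formula is incomplete for all the classes other than $\cl{VWA}$ and $\cl{VCA}$. In particular, the Barcan formula cannot replace (QV) in Lewis' $\cl V$ or $\cl{VC}$.
\end{remark}

\subsection{Strictness of the hierarchy}

Without absoluteness, longer blocks cannot make up for fewer alternations.

\begin{theorem}[Strictness]\label{th:strict}
Let $\KK$ be a preferential class without absoluteness, and let $n\geq2$. Then (Q$_n$) is not derivable in $\HH^-_\KK+\{(\mathrm Q_j)\mid j<n\}$.
\end{theorem}

\begin{proof}
Let $D$ be the tree of sequences of natural numbers of length at most $2n$. An \emph{even strategy} is a non-empty prefix-closed subset of $D$ which contains exactly one child of each of its non-leaf nodes of even length, and all children of each of its nodes of odd length. \emph{Odd strategies} are defined by exchanging the parities. An even strategy $\tau$ and an odd strategy $\sigma$ intersect in a single branch from the root to a leaf.

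Let $W$ be the set of all such pairs $(\tau,\sigma)$. At $(\tau,\sigma)$, let $P(d)$ hold iff $d\in\tau$, let $\mathit{Ch}(d,e)$ hold iff $e$ is a child of $d$, and let the other predicates be empty. Fix a world $u=(\tau_0,\sigma)$. For $U\subseteq W$ and $1\leq i\leq n$, put
\[ U^i=\{a\mid a\text{ has length $2i$, and }a\in\tau\cap\sigma\text{ for some }(\tau,\sigma')\in U\}. \]
If $U^i$ is finite, so is $U^{i'}$ for $i'<i$. Give a non-empty $U$ rank 1 if $U^n$ is finite, rank 3 if $U^1$ is infinite, and rank 2 otherwise. Let $\rho_u$ be the centering of this rank at $u$. Doing this for every $u$ defines a rank model. It validates $\HH^-_{\cl{PCU}}$ and is invariant under all automorphisms of the tree.

\medskip\noindent\textbf{Claim.} Let $2\leq i\leq n$, and let $F(\bar x)$ be a formula of $\LL(D)$. If $\ext{F(\bar c)}^i$ is finite for all $\bar c$, then $\ext{\exists\bar xF}^{i-1}$ is finite.

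\medskip
Let $\bar p$ be the constants in $F$. Let $(\tau,\sigma')\Vdash F(\bar c)$, and let $a\in\tau\cap\sigma$ have length $2(i-1)$. It suffices to show that $a$ is a prefix of a member of $\bar p$. Suppose not. The parent of $a$ has odd length, so all siblings of $a$ lie in $\tau$. Choose a sibling $a'\neq a$ that is a prefix of no member of $\bar p,\bar c$, and let $g$ be the automorphism exchanging the subtrees at $a$ and $a'$. Then $g$ fixes $\bar p$, so $(g\tau,g\sigma')\Vdash F(g\bar c)$. Also $a\in g\tau$, and $a$ is a prefix of no member of $\bar p,g\bar c$.

Hence $(hg\tau,hg\sigma')\Vdash F(g\bar c)$ for every automorphism $h$ that moves only proper extensions of $a$. As $h$ varies, the branch $hg\tau\cap\sigma$ passes through every child of $a$. So $\ext{F(g\bar c)}^i$ is infinite, a contradiction. The Claim is proved.

\medskip
\emph{The scheme (Q$_j$) is valid for $j<n$.} Suppose that $u\Vdash\Cov(A_0,\dots,A_j;B)$. It suffices to show $\rho_u\ext{A_0}\leq\rho_u\ext B$. This is clear if $u\Vdash B$. Otherwise $u\nVdash A_0$, as in (\ref{eq:true}), which settles the case $\rho_u\ext B=3$. If $\rho_u\ext B\leq1$, then $A\tl B$ holds at $u$ only if $\ext A\subseteq\ext B$, so $\ext{A_0}\subseteq\ext B$ by induction on $j$. Finally let $\rho_u\ext B=2$. Then $A\tl B$ holds at $u$ only if $\ext{A\wedge\neg B}^n$ is finite. By the Claim and induction on $j$, the set $\ext{A_0\wedge\neg B}^{n-j}$ is finite. Hence $\ext{A_0}^1$ is finite and $\rho_u\ext{A_0}\leq2$.

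\medskip
\emph{The scheme (Q$_n$) fails.} Let $d_0$ be the child of the root in $\tau_0$, and let $d_1$ be another child of the root. Use blocks consisting of single variables $y_i$ and $x_i$, and put
\[ A_0=\neg P(d_0),\qquad A_i=A_0\wedge\mathit{Ch}(y_i,x_i)\wedge P(x_i)\quad(1\leq i\leq n),\qquad B=P(d_1). \]
At $u$, the ranks of $B$ and $A_0$ are 2 and 3. To verify $\Cov(A_0,\dots,A_n;B)$ at $u$, choose the root for $y_1$. If $x_i$ is a child of $y_i$, choose for $y_{i+1}$ the child of $x_i$ in $\sigma$. If it is not, then $\ext{A_i}=\emptyset$, and we choose leaves for all later $y$'s, which makes all later $\ext{A_j}$ empty. In either case $\Box(A_i\to\exists x_{i+1}A_{i+1})$ holds at every step. At the end, $\ext{A_n}^n$ has at most one element and $u\nVdash A_n$, so $A_n\tl B$ holds. Since $B\ll A_0$ holds and $A_0\ll A_0$ fails, (Q$_n$) fails for $C=A_0$.
\end{proof}

\section{Related work and discussion}

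We have axiomatized the quantified logics of all the classes of neighbourhood models considered in \cite{GNO}, with and without nesting. At the propositional level, nesting corresponds to the single axiom (CV). With quantifiers, it also decides whether the logic is finitely axiomatizable.

The closest earlier work is \cite{FHK}. It proves completeness for plausibility structures and for $\epsilon$-semantics, and uses infinite lotteries to separate these from the preferential and possibilistic semantics. Section 4 gives complete systems for the latter two, in a relational language. Delgrande's logic \cite{Delgrande} is based on most preferred worlds and excludes Example~\ref{ex:lottery}. The systems of Lehmann and Magidor \cite{LM} and Brafman \cite{Brafman} address a different question, namely defaults about typical individuals. The completeness theorem of \cite{ST} uses selection functions defined on formulas, and \cite{KWW1,KWW2} show that it has no counterpart for functions defined on sets of worlds. Lewis' ordering semantics appears with quantifiers in \cite{KWW1}, as a tool for an independence proof.

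Propositional completeness for $\cl{PCL}$ goes back to \cite{Burgess,Veltman}. The canonical models of \cite{GGOS,GNO} use, for each possible antecedent $A$, worlds satisfying all the conditional consequences of $A$. Example~\ref{ex:lottery} shows that such worlds may not exist once the domain is fixed, which is why we use Lemma~\ref{le:sep} instead. Several of our ingredients have propositional antecedents. The relation $\tl$ is the converse of the preorder on formulas used in \cite{KLM,GNO}. The relation $\ll$ is essentially Halpern's relative likelihood \cite{Halpern}. Property (\ref{eq:anti}) is a form of the anti-exchange law of convex geometries, whose connection with $\cl{PCL}$ is developed by Marti \cite{Marti}. Domination is studied as a primitive connective by Dalmonte and Girlando \cite{DG}. The general plan of Theorem~\ref{th:var}, which is to build structures that look standard to formulas with few variables, is familiar from algebraic logic \cite{Monk}.

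Our results concern constant domains. Varying domains can be represented with an existence predicate, but we have not axiomatized the fragment that has only relativised quantifiers. Identity is used in Lemma~\ref{le:merge}.2, so the identity-free preferential logics need a separate treatment. Theorem~\ref{th:order} leaves out weak centering without centering. There the two semantics differ in general: if $u$ is a least element for $\leq_u$, then $u$ forces $\forall x(\top>A)\to(\top>\forall xA)$, whereas a weakly centred system of neighbourhoods may contain an infinite lottery.

Concerning proof systems, propositional $\cl{PCL}$ has labelled calculi \cite{GNO} and calculi based on provability logic \cite{CRT}. Theorem~\ref{th:var} constrains their first-order counterparts. If each inference of a complete calculus translates into a derivation from valid axiom schemes of $\LL$, then these schemes must use unboundedly many variables. Definition~\ref{def:comp} suggests that domination is the natural structural connective with which to avoid this obstacle.

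\end{document}
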